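# A short proof of the Γ-convergence of periodically forced nonlocal perimeters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dipierro, Novaga, Valdinoci and Villa proved that rescaled nonlocal perimeters with a periodic forcing term Γ-converge to an anisotropic perimeter, whose density is the stable norm of planelike minimizers. We give a short proof, which includes the existence of these minimizers and of the stable norm. The forcing term is absorbed into a nonnegative kernel, and periodization turns any sequence of sets into competitors for a convex cell problem. The proof needs fewer hypotheses and also yields compactness.

## 1. Introduction

### Setting and statement

Let $Q=(0,1)^n$. Periodic means $\mathbb Z^n$-periodic, and all sets and functions are measurable. We assume that for some $\kappa>0$:

- **(K)** $K\ge0$ is even, $m:=\int_{\mathbb R^n}|h|K(h)\,dh<\infty$, and $K\ge\kappa$ on $(-1,1)^n$.
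- **(G)** $g$ is periodic, $\int_Qg=0$, and $|g(x)-g(y)|\le\kappa$ for all $x,y$. In particular $|g|\le\kappa$.

Put $K_\varepsilon=\varepsilon^{-n-1}K(\cdot/\varepsilon)$ and $g_\varepsilon=\varepsilon^{-1}g(\cdot/\varepsilon)$. An *$\varepsilon$-cell* is a cube $\varepsilon(k+Q)$ with $k\in\mathbb Z^n$, and a *cell* is a $1$-cell. For a bounded open set $\Omega$, let $[\Omega]_\varepsilon$ be the union of the $\varepsilon$-cells contained in $\Omega$, and let $\Omega_\sharp=\{(x,y):x\in\Omega\text{ or }y\in\Omega\}$. Define
$$P_K(E,\Omega)=\frac12\iint_{\Omega_\sharp}K(y-x)\,|\chi_E(y)-\chi_E(x)|\,dx\,dy,$$
$$\mathcal J(E,\Omega)=P_K(E,\Omega)+\int_{E\cap\Omega}g,\qquad \mathscr F_\varepsilon(E,\Omega)=P_{K_\varepsilon}(E,\Omega)+\int_{E\cap[\Omega]_\varepsilon}g_\varepsilon .$$

A set $E$ is a *planelike minimizer* in direction $p\in\mathbb S^{n-1}$ if:

- $\mathcal J(E,\Omega)\le\mathcal J(F,\Omega)$ whenever $\Omega$ is bounded and open and $F\setminus\Omega=E\setminus\Omega$;
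- $\{x\cdot p\ge M\}\subset E\subset\{x\cdot p\ge-M\}$ for some $M$.

Let $Q^p$ be an open unit cube centred at $0$ with a face perpendicular to $p$. For a function $\phi$ on $\mathbb S^{n-1}$, set
$$\mathscr F_\phi(E,\Omega)=\int_{\partial^*E\cap\Omega}\phi(\nu_E)\,d\mathcal H^{n-1}$$
if $E$ has finite perimeter in $\Omega$, and $\mathscr F_\phi(E,\Omega)=+\infty$ otherwise. Here $\nu_E$ is the inner normal.

**Theorem.** *Assume (K) and (G).*

**(a)** *Every direction $p$ has a planelike minimizer, with $M=\sqrt n+1$.*

**(b)** *For every planelike minimizer $E_p$ in direction $p$, the stable norm*
$$\phi(p)=\lim_{\varepsilon\to0}\mathscr F_\varepsilon(\varepsilon E_p,Q^p)=\lim_{R\to\infty}R^{1-n}\mathscr F_1(E_p,RQ^p)$$
*exists. It equals the value $\psi(p)>0$ of the cell problem (9) below.*

**(c)** *Let $\Omega$ be a bounded open set with Lipschitz boundary, and let $E\subset\mathbb R^n$.*

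1. *If $E_\varepsilon\to E$ in $L^1_{\rm loc}(\mathbb R^n)$, then $\liminf_{\varepsilon\to0}\mathscr F_\varepsilon(E_\varepsilon,\Omega)\ge\mathscr F_\phi(E,\Omega)$.*
2. *There are sets $E_\varepsilon$ with $|E_\varepsilon\triangle E|\to0$ and $\limsup_{\varepsilon\to0}\mathscr F_\varepsilon(E_\varepsilon,\Omega)\le\mathscr F_\phi(E,\Omega)$.*

### Previous work

Part (c) is the main theorem of [DNVV] (Theorem 1.13). Parts (a) and (b), which define $\phi$, correspond to Corollary 1.12 and Proposition 8.1 there. I know of no other proof.

The hypotheses used in [DNVV] imply ours. That paper assumes (K), with its constant $\kappa_3$ as $\kappa$, together with rotation invariance and two-sided fractional bounds on $K$. Its proof also requires $\|g\|_\infty\le\kappa_3/2$ (Proposition 7.3, used in Section 9), which implies (G), and smallness of $\|g\|_{L^{n/2s_1}(Q)}$. Section 7 shows that some smallness is necessary, and that smallness of the latter norm alone is also sufficient.

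For local perimeters, planelike minimizers are due to Caffarelli and de la Llave [CL]. Chambolle and Thouroude [CT] obtained them as level sets of solutions of a cell problem, and proved Γ-convergence. Related nonlocal results concern planelike interfaces [CDV], a cell formula for lattice energies on directed graphs [CK], and the homogenization of energies on partitions [AFL].

### What is new

The proof in [DNVV] occupies ten sections and three appendices. Ours rests on three observations.

1. The forcing term is exactly a change of kernel, and the new kernel is nonnegative (§2).
2. Truncation lowers the cell energy, so the cell problem has a bounded solution (§3).
3. The periodization of a cut-off function is a competitor in the cell problem. This gives both the lower bound (§4) and the minimality of level sets (§6).

We need no fractional Sobolev inequality, density estimates, trace estimates, blow-up or polyhedral approximation. The existence and continuity of $\phi$ need no separate subadditivity or rotation argument. We also settle two questions raised in [DNVV]: planelike minimizers exist for integrable kernels satisfying (K), and sequences of bounded energy are compact (§7).

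Several ideas are borrowed. Observation 1 is a nonlocal version of writing $g$ as a divergence. That device, the cell problem and the use of its level sets come from [CT]. Averaging over lattice translations and two-scale test functions are classical in convex homogenization. The nonlocal coarea formula goes back to [V], and nonlocal calibrations to [C, P].

Besides elementary analysis, the proof uses three textbook facts.

- If $E$ has finite perimeter, then $D\chi_E=\nu_E\,\mathcal H^{n-1}|_{\partial^*E}$ [AFP, Theorem 3.59].
- For convex, positively $1$-homogeneous $\psi\ge0$, the functional $\int_\Omega\psi(dDu/d|Du|)\,d|Du|$ is lower semicontinuous under weak\* convergence in $BV(\Omega)$ [AFP, Theorem 2.38].
- If $\Omega$ is bounded and Lipschitz, each $u\in BV(\Omega)$ has a compactly supported extension $\tilde u\in BV(\mathbb R^n)$ with $|D\tilde u|(\partial\Omega)=0$ [AFP, Proposition 3.21].

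Throughout, $\rho_\delta=\delta^{-n}\rho(\cdot/\delta)$, where $\rho$ is a standard mollifier supported in $B_{1/3}$.

## 2. The forcing term as a kernel

Identify sets with their characteristic functions. Since $K$ is even, $\mathscr F_\varepsilon$ extends to bounded functions by
$$\mathscr F_\varepsilon(u,\Omega)=\iint_{\Omega_\sharp}K_\varepsilon(y-x)\,(u(y)-u(x))^+\,dx\,dy+\int_{[\Omega]_\varepsilon}g_\varepsilon u .$$
On a cell $C$, the zero mean of $g$ and the symmetry $x\leftrightarrow y$ give
$$\int_Cgu=\frac12\iint_{C\times C}(g(y)-g(x))(u(y)-u(x))=\iint_{C\times C}(g(y)-g(x))\,(u(y)-u(x))^+ .$$
We therefore define
$$a(x,h)=\begin{cases}K(h)+g(x+h)-g(x)&\text{if $x$ and $x+h$ lie in the same cell,}\\ K(h)&\text{otherwise.}\end{cases}$$
This weight is periodic in $x$, and $0\le a\le2K$ by (K) and (G). Put
$$D_h^\varepsilon u=\frac{u(\cdot+\varepsilon h)-u}{\varepsilon},\qquad D_h=D^1_h,\qquad e_\varepsilon[u](x)=\int a(x/\varepsilon,h)\,(D_h^\varepsilon u(x))^+\,dh\ \ge0 .$$
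Rescaling the identity above, we get, for every finite union $V$ of $\varepsilon$-cells and every locally bounded $u$,
$$\int_Ve_\varepsilon[u]=\int K(h)\int_V(D^\varepsilon_hu)^+\,dx\,dh+\int_Vg_\varepsilon u. \tag{1}$$
Hence, with $S_{\varepsilon,h}=(\Omega\cup(\Omega-\varepsilon h))\setminus[\Omega]_\varepsilon$,
$$\mathscr F_\varepsilon(u,\Omega)=\int_{[\Omega]_\varepsilon}e_\varepsilon[u]+\int K(h)\int_{S_{\varepsilon,h}}(D^\varepsilon_hu)^+\,dx\,dh. \tag{2}$$
Both terms are nonnegative. Since $(\alpha-\beta)^+=\int(1_{\alpha>t}-1_{\beta>t})^+dt$, we have the coarea formula
$$\mathscr F_\varepsilon(u,\Omega)=\int_{\mathbb R}\mathscr F_\varepsilon(\{u>t\},\Omega)\,dt. \tag{3}$$

Call $U=(-N\varepsilon,N\varepsilon)^n$, $N\in\mathbb N$, an *$\varepsilon$-box*. Then $\mathscr F_\varepsilon(\varepsilon E,U)=\varepsilon^{n-1}\mathcal J(E,U/\varepsilon)$. For $\Omega=U$, the last term of (2) involves only pairs in different $\varepsilon$-cells, where $a=K$. So if $u'=u$ outside $U$ and $\mathscr F_\varepsilon(u,U)<\infty$, then
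$$\mathscr F_\varepsilon(u',U)-\mathscr F_\varepsilon(u,U)=\iint a(x/\varepsilon,h)\big[(D^\varepsilon_hu')^+-(D^\varepsilon_hu)^+\big]\,dx\,dh. \tag{4}$$

We record three elementary tools.

**Tails.** For fixed $r>0$,
$$\int_{|h|\ge r}K_\varepsilon(h)\,dh\le\frac1r\int_{|h|\ge r/\varepsilon}|h|K(h)\,dh\to0\quad\text{as }\varepsilon\to0. \tag{5}$$

**Product rule.** We have $D^\varepsilon_h(\varphi f)=\varphi D^\varepsilon_hf+f(\cdot+\varepsilon h)D^\varepsilon_h\varphi$. Suppose $\varphi\in C_c^\infty$, $|f_\varepsilon|\le1$ and $f_\varepsilon\to f$ in $L^1_{\rm loc}$. Then for each $h$,
$$f_\varepsilon(\cdot+\varepsilon h)D^\varepsilon_h\varphi\to f\,h\cdot\nabla\varphi\ \text{ in }L^1(\mathbb R^n),\quad\text{with norms at most }|h|\,\|\nabla\varphi\|_{L^1}. \tag{6}$$

**Periodization.** For bounded $f$ with bounded support, the function
$$\Pi_\varepsilon f(y)=\varepsilon^n\sum_{k\in\mathbb Z^n}f(\varepsilon(y+k))$$
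is bounded and periodic. For periodic $b\in L^1(Q)$,
$$D_h\Pi_\varepsilon f=\varepsilon\,\Pi_\varepsilon D^\varepsilon_hf,\qquad\int_Qb\,\Pi_\varepsilon f=\int b(x/\varepsilon)f(x)\,dx. \tag{7}$$
Moreover,
$$f_\varepsilon\to f\text{ in }L^1(\mathbb R^n)\quad\Longrightarrow\quad\Pi_\varepsilon f_\varepsilon\to\textstyle\int f\ \text{ in }L^1(Q). \tag{8}$$
For $f_\varepsilon=f\in C_c$ this is the convergence of Riemann sums. The general case follows from $\|\Pi_\varepsilon f\|_{L^1(Q)}\le\|f\|_{L^1}$.

## 3. The cell problem

For $p\in\mathbb R^n$ let $\ell_p(x)=p\cdot x$. For bounded periodic $w$ define
$$\mathcal E_p(w)=\int_Qe_1[\ell_p+w]=\int\!\!\int_Qa(x,h)\,(p\cdot h+D_hw)^+\,dx\,dh,\qquad\psi(p)=\inf_w\mathcal E_p(w). \tag{9}$$
The energy is convex and positively $1$-homogeneous in $(p,w)$, so $\psi$ is convex and positively $1$-homogeneous. Since $0\le\psi(p)\le\mathcal E_p(0)\le2m|p|$, it is $2m$-Lipschitz.

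**Lemma.** *The infimum is attained by some $w$ with $|w|\le\sqrt n\,|p|$ and*
$$\int K(h)\,\|D_hw\|_{L^1(Q)}\,dh<\infty. \tag{10}$$
*Moreover, $\psi(p)\ge c|p|$ for some $c>0$.*

*Proof.* For $p=0$ take $w=0$. Let $p\ne0$ and $L=\sqrt n\,|p|$.

*Truncation.* In (1), pair $h$ with $-h$, and use $s^+=s+(-s)^+$ and $\int_QD_hw=0$. This gives
$$\mathcal E_p(w)=\mathcal E_p(0)+2\int_{\{p\cdot h>0\}}K(h)\int_Q\big(w(x)-w(x+h)-p\cdot h\big)^+dx\,dh+\int_Qgw. \tag{11}$$
Let $\mathcal E_p(w)<\infty$. Adding a constant, assume that $\{w\le0\}$ and $\{w\ge0\}$ each fill at least half of $Q$. Among the $2^n$ cells in $(-1,1)^n$, choose one, $O$, on which $0<p\cdot h\le L$.

Replace $w$ by $\min\{w,L\}$. The integrand of the double integral in (11) increases nowhere. If $h\in O$ and $w(x+h)\le0$, the positive part decreases by exactly $(w(x)-L)^+$. For each $x$, these $h$ have measure at least $1/2$, by periodicity. So the middle term of (11) decreases by at least $\kappa\int_Q(w-L)^+$. The last term increases by at most this amount, since $|g|\le\kappa$. Thus $\mathcal E_p$ does not increase.

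The same holds for $\max\{w,-L\}$, with the roles of $x$ and $x+h$ exchanged.

*Existence.* We may therefore minimize over $\{|w|\le L\}$, which is weakly compact in $L^2(Q)$. On this set $\mathcal E_p$ is convex and, by Fatou's lemma, lower semicontinuous. So a minimizer $w$ exists. Since $\|D_hw\|_{L^1(Q)}=2\int_Q(D_hw)^+$, (10) follows from (1) and $m<\infty$.

*Positivity.* Suppose $\psi(p)=0$, and let $v=\ell_p+w$. Then $v(x)=v(y)$ for almost all $x,y$ in different cells with $y-x\in(-1,1)^n$. Each cube $z+Q$ with $z\notin\mathbb Z^n$ is cut in two by a hyperplane $\{x_i=k\}$, $k\in\mathbb Z$, so $v$ is a.e. constant on it. These open cubes cover $\mathbb R^n$, so $v$ is constant. This is impossible, because $w$ is bounded and $p\neq0$. Continuity and homogeneity now give $\psi(p)\ge c|p|$. ∎

Sections 4 and 5 prove (c) with $\psi$ in place of $\phi$. Section 6 proves (a) and (b), and so $\phi=\psi$.

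## 4. The lower bound

Let $u_\varepsilon=\chi_{E_\varepsilon}\to u=\chi_E$ in $L^1_{\rm loc}$. Passing to a sequence, we may assume that $\mathscr F_\varepsilon(E_\varepsilon,\Omega)\to\Lambda<\infty$.

Fix $0\le\varphi\in C_c^\infty(\mathbb R^n)$ and let $p=-\int u\nabla\varphi$. We test the cell problem with
$$w_\varepsilon=\varepsilon^{-1}\Pi_\varepsilon(\varphi u_\varepsilon).$$
By (7) and the product rule,
$$p\cdot h+D_hw_\varepsilon=\Pi_\varepsilon(\varphi D^\varepsilon_hu_\varepsilon)+r_{\varepsilon,h},\qquad r_{\varepsilon,h}=p\cdot h+\Pi_\varepsilon\big(u_\varepsilon(\cdot+\varepsilon h)D^\varepsilon_h\varphi\big).$$
By (6) and (8), $\|r_{\varepsilon,h}\|_{L^1(Q)}$ tends to $0$ for each $h$ and is at most $2|h|\|\nabla\varphi\|_{L^1}$. Take positive parts, multiply by $a$, and integrate. By (7) and dominated convergence,
$$\psi(p)\le\mathcal E_p(w_\varepsilon)\le\int\varphi\,e_\varepsilon[u_\varepsilon]+2\int K(h)\|r_{\varepsilon,h}\|_{L^1(Q)}\,dh=\int\varphi\,e_\varepsilon[u_\varepsilon]+o(1).$$

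Now let $\Omega'\Subset\Omega$ be open and let $\delta<\operatorname{dist}(\Omega',\partial\Omega)$. Choose $\varphi=\rho_\delta(z-\cdot)$, so that $p=\nabla(\rho_\delta*u)(z)$. Integrate over $z\in\Omega'$. Fatou's lemma and (2) give
$$\int_{\Omega'}\psi(\nabla(\rho_\delta*u))\le\liminf_{\varepsilon\to0}\int_{[\Omega]_\varepsilon}e_\varepsilon[u_\varepsilon]\le\Lambda .$$
Let $\delta\to0$ and then $\Omega'\uparrow\Omega$. Since $\psi\ge c|\cdot|$, the set $E$ has finite perimeter in $\Omega$. Lower semicontinuity gives $\mathscr F_\psi(E,\Omega)\le\Lambda$. ∎

## 5. The upper bound

**Step 1: smooth functions.** Let $u\in C_c^\infty(\mathbb R^n)$ and $\theta>0$. Choose finitely many $0\le\varphi_i\in C_c^\infty(\mathbb R^n)$ and $p_i\in\mathbb R^n$ such that $\sum_i\varphi_i=1$ on $\Omega$ and $|\nabla u-p_i|\le\theta$ on $\operatorname{supp}\varphi_i$. Let $w_i$ be the minimizer for $p_i$ given by the Lemma, and put
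$$u_\varepsilon=u+\varepsilon\sum_i\varphi_i\,w_i(\cdot/\varepsilon).$$
Then $u_\varepsilon\to u$ uniformly. We claim that
$$\limsup_{\varepsilon\to0}\mathscr F_\varepsilon(u_\varepsilon,\Omega)\le\int_\Omega\psi(\nabla u)+4m\theta|\Omega|. \tag{12}$$

Below, constants do not depend on $x$, $h$ or $\varepsilon\le1$. The product rule gives
$$D^\varepsilon_hu_\varepsilon=D^\varepsilon_hu+\sum_i\varphi_i\,(D_hw_i)(\cdot/\varepsilon)+O(\varepsilon|h|). \tag{13}$$
On $\Omega$ we have $|D^\varepsilon_hu-\sum_i\varphi_i\,p_i\cdot h|\le|h|(\theta+C\min\{1,\varepsilon|h|\})$. Hence, uniformly on $\Omega$,
$$e_\varepsilon[u_\varepsilon]\le\sum_i\varphi_i\;e_1[\ell_{p_i}+w_i](\cdot/\varepsilon)+2m\theta+o(1).$$
The function $e_1[\ell_{p_i}+w_i]\in L^1(Q)$ is periodic with mean $\psi(p_i)$. By the Riemann–Lebesgue lemma, the integral of the sum over $\Omega$ tends to
$$\int_\Omega\sum_i\varphi_i\,\psi(p_i)\le\int_\Omega\psi(\nabla u)+2m\theta|\Omega| .$$

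It remains to see that the last term of (2) tends to $0$. For fixed $h$, the functions (13) are uniformly bounded and $|S_{\varepsilon,h}|\to0$. So the inner integral tends to $0$. It is at most $C\big(|h|+\sum_i\|D_hw_i\|_{L^1(Q)}\big)$, by (13) and (7), because $|S_{\varepsilon,h}|\le2|\Omega|$ and $\Pi_\varepsilon\varphi_i\le C$. By (10), dominated convergence applies. This proves (12).

**Step 2: sets.** We may assume that $\chi_E\in BV(\Omega)$. Let $\tilde u$ be a compactly supported $BV$ extension with $|D\tilde u|(\partial\Omega)=0$, and write $D\tilde u=\nu|D\tilde u|$. Jensen's inequality gives
$$\limsup_{\delta\to0}\int_\Omega\psi(\nabla(\rho_\delta*\tilde u))\le\int_{\overline\Omega}\psi(\nu)\,d|D\tilde u|=\mathscr F_\psi(E,\Omega).$$
Step 1 and a diagonal argument therefore give bounded functions $u_\varepsilon\to\chi_E$ in $L^1(\Omega)$ with $\limsup\mathscr F_\varepsilon(u_\varepsilon,\Omega)\le\mathscr F_\psi(E,\Omega)$.

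Choose $0<s_\varepsilon\to0$ with $\|u_\varepsilon-\chi_E\|_{L^1(\Omega)}\le s_\varepsilon^2$. By (3) and nonnegativity, some level set $G_\varepsilon=\{u_\varepsilon>t_\varepsilon\}$ with $s_\varepsilon<t_\varepsilon<1-s_\varepsilon$ satisfies
$$\mathscr F_\varepsilon(G_\varepsilon,\Omega)\le\frac{\mathscr F_\varepsilon(u_\varepsilon,\Omega)}{1-2s_\varepsilon}.$$
Chebyshev's inequality gives $|(G_\varepsilon\triangle E)\cap\Omega|\le s_\varepsilon$.

Let $E_\varepsilon$ agree with $G_\varepsilon$ within distance $r_\varepsilon$ of $\Omega$, and with $E$ elsewhere. If $r_\varepsilon\to0$ slowly enough, (5) shows that this changes the energy by $o(1)$. Since $|\partial\Omega|=0$, we also have $|E_\varepsilon\triangle E|\to0$. ∎

## 6. Planelike minimizers

### Proof of (a)

Let $|p|=1$ and $v=\ell_p+w$, with $w$ from the Lemma. For every $1$-box $U$, coarea and (10) give
$$\int_{\mathbb R}P_K(\{v>t\},U)\,dt\le\int K(h)\|D_hv\|_{L^1(U)}\,dh<\infty .$$
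Fix $t\in(0,1)$ such that $E=\{v>t\}$ has finite energy in every $1$-box. Since $|w|\le\sqrt n$, the required inclusions hold with $M=\sqrt n+1$.

Let $F=E$ outside a bounded open set. Enlarging that set to a $1$-box $U$ adds the same finite constant to both energies. So we must show $\mathcal J(F,U)\ge\mathcal J(E,U)$, and we may assume $\mathcal J(F,U)<\infty$. Put
$$\zeta=\chi_F-\chi_E,\qquad Z=\Pi_1\zeta .$$
Then $\int K(h)\|D_hZ\|_{L^1(Q)}\,dh\le\int K(h)\|D_h\zeta\|_{L^1}\,dh<\infty$.

The right derivative of $s\mapsto(D_hv+sD_hZ)^+$ at $0$ is $\sigma D_hZ$, where
$$\sigma(x,h)=\begin{cases}1&\text{if }D_hv(x)>0,\text{ or if }D_hv(x)=0\text{ and }D_hZ(x)>0,\\0&\text{otherwise.}\end{cases}$$
The function $\sigma$ is periodic in $x$. Since $\mathcal E_p(w+sZ)\ge\mathcal E_p(w)$, dominated convergence and (7) give
$$0\le\int\!\!\int_Qa\,\sigma\,D_hZ\,dx\,dh=\iint a\,\sigma\,(D_h\chi_F-D_h\chi_E)\,dx\,dh .$$
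Clearly $\sigma D_h\chi_F\le(D_h\chi_F)^+$. Also $\sigma D_h\chi_E=(D_h\chi_E)^+$, because $D_h\chi_E=\pm1$ implies $\pm D_hv>0$. By (4), the right side is at most $\mathcal J(F,U)-\mathcal J(E,U)$. ∎

### Proof of (b)

The two limits in (b) are the same by scaling. Let $E_p$ be any planelike minimizer in direction $p$. Then $E_\varepsilon=\varepsilon E_p$ converges in $L^1_{\rm loc}$ to $H=\{x\cdot p>0\}$. With $A=Q^p$, Section 4 gives $\liminf\mathscr F_\varepsilon(E_\varepsilon,A)\ge\psi(p)$.

For the reverse inequality we compare $E_\varepsilon$ with a recovery sequence. Fix $r\in(0,1)$, and let $A'=(1+r)A$ and $A''=(1+2r)A$. Section 5 gives sets $F_\varepsilon\to H$ with
$$\limsup\mathscr F_\varepsilon(F_\varepsilon,A'')\le(1+2r)^{n-1}\psi(p).$$
Take $\eta\in C_c^\infty(A'';[0,1])$ with $\eta=1$ on $A'$, and put
$$u_\varepsilon=(1-\eta)\chi_{E_\varepsilon}+\eta\chi_{F_\varepsilon}.$$

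Let $U\supset A''$ be an $\varepsilon$-box. Comparison with $E_\varepsilon\setminus U$ shows that
$$\mathscr F_\varepsilon(E_\varepsilon,U)\le\int K_\varepsilon(h)\,|U\setminus(U-h)|\,dh<\infty .$$
The sets $\{u_\varepsilon>t\}$, $0<t<1$, agree with $E_\varepsilon$ outside $U$. So minimality and (3) give $\mathscr F_\varepsilon(u_\varepsilon,U)\ge\mathscr F_\varepsilon(E_\varepsilon,U)$. By the product rule,
$$(D^\varepsilon_hu_\varepsilon)^+\le(1-\eta)(D^\varepsilon_h\chi_{E_\varepsilon})^++\eta\,(D^\varepsilon_h\chi_{F_\varepsilon})^++\chi_{E_\varepsilon\triangle F_\varepsilon}(\cdot+\varepsilon h)\,|D^\varepsilon_h\eta| .$$
Insert this in (4). The last term contributes $o(1)$, by (6) with $f=0$ and dominated convergence. Using also (2), we obtain
$$\int_{A'}e_\varepsilon[E_\varepsilon]\le\int\eta\,e_\varepsilon[E_\varepsilon]\le\int\eta\,e_\varepsilon[F_\varepsilon]+o(1)\le(1+2r)^{n-1}\psi(p)+o(1). \tag{14}$$

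Finally, let $V=[A']_\varepsilon$. For small $\varepsilon$ it contains, up to a null set, the $r/4$-neighbourhood of $A$. By (1) and (5),
$$\mathscr F_\varepsilon(E_\varepsilon,A)\le\int_Ve_\varepsilon[E_\varepsilon]+o(1)-\int_{E_\varepsilon\cap(V\setminus[A]_\varepsilon)}g_\varepsilon .$$
Since $g$ has zero mean, only $\varepsilon$-cells inside the slab $\{|x\cdot p|\le(M+\sqrt n)\varepsilon\}$ contribute to the last integral. The slab meets $A'\setminus[A]_\varepsilon$ in volume at most $C\varepsilon(r+\varepsilon)$, with $C$ independent of $r$ and $\varepsilon$. So the last integral is $O(r+\varepsilon)$. By (14),
$$\limsup_{\varepsilon\to0}\mathscr F_\varepsilon(E_\varepsilon,A)\le(1+2r)^{n-1}\psi(p)+O(r).$$
Let $r\to0$. This proves (b) and completes the proof of the Theorem. ∎

## 7. Complements

Nothing in this section is needed for the Theorem.

### Compactness

**Proposition.** *Assume (K) and (G), and let $\Omega$ be bounded and open. If $\mathscr F_\varepsilon(E_\varepsilon,\Omega)$ is bounded along a sequence $\varepsilon\to0$, then a subsequence of $u_\varepsilon=\chi_{E_\varepsilon}$ converges in $L^1(\Omega)$.*

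*Proof.* Consider the cubes $C=z+Q$ with $z\in\frac13\mathbb Z^n$ and $z_1\notin\mathbb Z$. A hyperplane $\{x_1=k\}$, $k\in\mathbb Z$, cuts $C$ into parts $C_1,C_2$ of volumes $1/3$ and $2/3$. For two points in the same part, use the triangle inequality through a point of the other part, and average. This gives
$$\iint_{C\times C}|u(x)-u(y)|\le7\iint_{C_1\times C_2}|u(x)-u(y)|\le\frac7\kappa\int_Ce_1[u].$$
These cubes have bounded overlap, and any two points at distance less than $1/3$ lie in one of them. Rescaling, summing and using (2), we get for every ball $B\Subset\Omega$
$$\int_{|h|<1/3}\|D^\varepsilon_hu_\varepsilon\|_{L^1(B)}\,dh=O(1).$$
We conclude by mollifying, as in [AB]. We have
$$\nabla(\rho_\varepsilon*u_\varepsilon)=\int\nabla\rho(-h)\,D^\varepsilon_hu_\varepsilon\,dh,\qquad\rho_\varepsilon*u_\varepsilon-u_\varepsilon=\varepsilon\int\rho(-h)\,D^\varepsilon_hu_\varepsilon\,dh .$$
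So $u_\varepsilon$ is within $O(\varepsilon)$ in $L^1(B)$ of a bounded sequence in $W^{1,1}(B)$. Rellich's theorem, a diagonal argument and $0\le u_\varepsilon\le1$ finish the proof. ∎

### Some smallness of $g$ is necessary

Let $g$ be nonzero, and take a ball $F\subset Q$ with $\int_Fg<0$. After multiplying $g$ by a large constant, $P_K(F,\mathbb R^n)+\int_Fg=-c<0$. Place a copy of $\varepsilon F$ in each of $\lceil\varepsilon^{1/2-n}\rceil$ of the $\varepsilon$-cells in $\Omega$. The resulting sets converge to $\varnothing$ and have energy at most $-c\,\varepsilon^{-1/2}$. So the lower bound fails.

### The other smallness condition of [DNVV] also suffices

The kernels of [DNVV] satisfy $K\ge c|h|^{-n-2s_1}$ on $(-1,1)^n$, with $0<s_1<1/2$. For such kernels, let $g$ be bounded and periodic with zero mean, and assume only that $\|g\|_{L^{n/2s_1}(Q)}$ is small. Then the Theorem holds with a different $M$, still independent of $p$. Only two steps change.

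*The weight.* The fractional Sobolev inequality [DPV, Theorem 6.7] gives, when $\int_Qu=0$,
$$\|u\|_{L^{n/(n-2s_1)}(Q)}\le C\iint_{Q\times Q}\frac{|u(y)-u(x)|}{|y-x|^{n+2s_1}} .$$
By Hölder's inequality, $|\int_Qgu|\le\frac14\iint_{Q\times Q}K(y-x)|u(y)-u(x)|$ for all bounded $u$. The Hahn–Banach theorem gives $\beta$ with $|\beta(x,y)|\le K(y-x)/4$ such that
$$\int_Qgu=\iint_{Q\times Q}\beta(x,y)(u(y)-u(x))$$
whenever that bound is finite. In the definition of $a$, use $\beta(x,y)-\beta(y,x)$, repeated periodically, in place of $g(y)-g(x)$, where $y=x+h$. Then $K/2\le a\le2K$, and (1) holds, possibly with both sides infinite.

*The truncation.* Let $\int_Qw=0$ and $\mathcal E_p(w)\le2m|p|$. Keeping only $h\in O$ in (9) gives $\|w\|_{L^1(Q)}\le8m|p|/\kappa$. Choose $N$ with $\int_O\min\{K,N\}\ge\|g\|_\infty+1$ for all $2^n$ choices of $O$, and set $T=8mN/\kappa$. The set $\{|w|>T|p|\}$ has measure at most $1/N$ in $Q$. So for every $x$ and either sign, the integral of $K$ over $\{h\in O:|w(x\pm h)|\le T|p|\}$ is at least $\|g\|_\infty$. The truncation argument now applies with $L=(T+\sqrt n)|p|$.

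### Orientation

We orient $E_p$ and $\nu_E$ as in [DNVV, Corollary 1.12 and Section 9]. A minimizer with the opposite orientation is a planelike minimizer in direction $-p$, so (b) covers it too.

The convention matters, because $\phi$ need not be even. Let $g=g(x_1)$ satisfy (G) and be strictly increasing on $(0,1)$, and let $p=(1,0,\dots,0)$. Then $a\ge K$ for $h_1>0$, and Jensen's inequality gives $\psi(p)\ge\int Kh_1^+$. On the other hand,
$$\psi(-p)\le\mathcal E_{-p}(0)=\int Kh_1^+-\int_Qx_1g<\psi(p).$$
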